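Claude

*Autonomous unpublished manuscript*

# MUTUAL FRICTION WITH DISCRETE CORE LEVELS: BEYOND THE RELAXATION-TIME APPROXIMATION

**Abstract**

The standard mutual friction coefficients $D$ and $D'$ of a BCS vortex come from a kinetic equation that treats the core levels as a continuum with a relaxation time $\tau$. We drop both assumptions. For a two-dimensional core with many weak impurities, the chiral anomaly reduces the quantum dynamics to a classical Bloch equation. In the transverse force, the repeated encounters of a quasi-particle with the same impurities then add up to a total derivative. It follows that $D'/D=1/\omega_0\tau$ exactly, at every speed, temperature and disorder strength for which the friction has a steady value. In a moderately clean core this fixes $D$ throughout the crossover from Landau–Zener to Kubo dissipation, of which only the two ends were known. For a slow vortex we find both coefficients in closed form at all $\omega_0\tau$. They are theta series which reduce to the standard formulae for small $\omega_0\tau$, but are exponentially smaller for large $\omega_0\tau$.

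## 1) Introduction

Picture a vortex being towed at constant speed across a cold, slightly dirty superconducting film. The quasi-particles bound in its core run along chords which turn at the angular frequency $\omega_0$, the spacing of the core levels [1,2]. When a chord sweeps over an impurity, the quasi-particle may scatter and hand momentum to the lattice. Half a turn later the chord lies across the same impurity. Nothing inelastic has happened in the meantime, so the second encounter is coherent with the first. What force does the lattice feel?

The usual answer forgets the earlier encounters. Stone [2], building on Volovik's idea of spectral flow [3], describes the chords by a Boltzmann equation with a relaxation time $\tau$. He finds

$$
\mathbf F=D(\mathbf v_L-\mathbf v_n)+D'\,\hat{\mathbf z}\times(\mathbf v_L-\mathbf v_n), \tag{1.1}
$$

$$
D=\kappa\rho\,\frac{\omega_0\tau}{1+\omega_0^2\tau^2},\qquad D'=\kappa\rho\,\frac1{1+\omega_0^2\tau^2}, \tag{1.2}
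$$

in agreement with the Green function theory [4]. Here $\mathbf v_L$ and $\mathbf v_n$ are the vortex and lattice velocities, $\kappa$ is the circulation and $\rho$ the density.

In two dimensions, elastic scattering shifts the levels without broadening them, so (1.2) is open to doubt. Ao and Zhu [5] have argued that $D'$ is an artifact of the relaxation-time approximation, because impurities should not alter the Berry phase of the vortex. The friction $D$ of a core with discrete levels was studied in [6,7,8], and Koulakov and Larkin [9] reduced the impurity problem to a product of $SU(2)$ matrices.

The most complete results we know for that model are those of Skvortsov, Ivanov and Blatter [10]. They treat $D$ in the moderately clean limit $\omega_0\tau\ll1$, and find the Bardeen–Stephen value $\kappa\rho\,\omega_0\tau$ both for very slow and for very fast motion. Wilkinson [11] had noticed the same coincidence for unitary random matrices. Skvortsov [12] conjectured that in the random-matrix problem it extends to all speeds, and pointed out the consequence for vortices. His conjecture has been checked to four loops [13].

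This leaves three questions. What is $D'$ when the levels are discrete? What happens at intermediate speeds? And what replaces (1.2) for a slow vortex when $\omega_0\tau$ is not small? We address them in the model of [9,10], in the limit of many weak impurities, and to all orders in the scattering.

In section 2) we obtain an exact replacement for the Boltzmann equation. In 3) we prove that the ratio $D'/D$ in (1.2) is exact, even where the separate coefficients are badly wrong. In 4) we use the same identity to recover (1.2) for fast motion, and to show that $D$ is constant across the moderately clean crossover. In 5) we compute $D$ and $D'$ independently for slow motion. Sections 3) and 4) rest on identities and explicit bounds. Section 5) is an asymptotic calculation, using adiabatic perturbation theory and the Landau–Zener formula.

## 2) The Core as a Precessing Spin

We start from the chord hamiltonian $-\omega_0l+(\mathbf v_s-\mathbf v_L)\cdot\mathbf k$ of [2], where $\mathbf v_s$ is the superflow, and keep it as a quantum operator. We measure the chord angle $\phi$ clockwise, so that $\mathbf k=k_F(\cos\phi,-\sin\phi)$ and $l=i\partial_\phi$. The amplitude $\psi(\phi)$ is antiperiodic under $\phi\to\phi+2\pi$. Both spins are counted, so $\kappa\rho=k_F^2/2$. We set $\hbar=1$, and measure energies in units of $\omega_0$ and times in units of $1/\omega_0$.

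When the core is much wider than $1/k_F$, a point impurity acts only by reversing the momentum of the chord through it [8,9,10]. We therefore form the spinor $\Psi=(\psi(\phi),\psi(\phi+\pi))^T$. It lives on a ring of length $\pi$, with the twist $\Psi(\phi+\pi)=C\Psi(\phi)$, $C=i\sigma_2$.

Displacing the vortex by $\mathbf X=(X,Y)$ relative to the lattice multiplies the backscattering amplitude by $e^{2i\mathbf k\cdot\mathbf X}$. Following [10], we remove this phase by a gauge transformation. The hamiltonian becomes

$$
h=-i\partial_\phi+\tfrac12\mathbf b\cdot\boldsymbol\sigma,\qquad b_3=2\mathbf X\cdot\partial_\phi\mathbf k+2(\mathbf v_s-\mathbf v_n)\cdot\mathbf k/\omega_0, \tag{2.1}
$$

with $b_1(\phi)$ and $b_2(\phi)$ independent of time. For many weak impurities these two components are Gaussian white noise,

$$
\overline{b_c(\phi)b_{c'}(\phi')}=g\,\delta_{cc'}\delta(\phi-\phi'),\qquad g\equiv\frac1{\omega_0\tau}, \tag{2.2}
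$$

understood as a limit of smooth noise. A bar denotes the disorder average. Equation (2.2) defines $\tau$, which is the golden-rule momentum relaxation time. Equations (2.1) and (2.2) are our model.

A static $b_3$ can be gauged away by a $\phi$-dependent rotation of $(b_1,b_2)$, and this leaves (2.2) unchanged. Averages of gauge-invariant static quantities are thus independent of $b_3$ and of the origin of $\phi$. For the same reason $\mathbf v_s$ drops out of the mean force.

Let the vortex be at rest on the lattice, and in equilibrium, for $t<0$. Afterwards let $\mathbf v_L-\mathbf v_n=v\hat{\mathbf x}$. Then

$$
\partial_tb_3=s(\phi)\equiv-\nu\sin\phi,\qquad \nu=2k_Fv/\omega_0. \tag{2.3}
$$

At a given instant, let $U(\phi,\phi')$ solve $\partial_\phi U=-\frac i2\mathbf b\cdot\boldsymbol\sigma\,U$ with $U(\phi',\phi')=1$. Write the holonomy of the ring as

$$
M=C^{-1}U(\pi,0)=e^{-i\alpha\,\mathbf m\cdot\boldsymbol\sigma},\qquad 0\le\alpha\le\pi,\quad|\mathbf m|=1 .
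$$

The instantaneous levels form two combs [8,9],

$$
E_{\pm,n}=2n\pm\alpha/\pi,\qquad \Psi_{\pm,n}=\pi^{-1/2}e^{iE_{\pm,n}\phi}\,U(\phi,0)\zeta_\pm , \tag{2.4}
$$

where $\mathbf m\cdot\boldsymbol\sigma\,\zeta_\pm=\pm\zeta_\pm$.

The one-body density matrix obeys $i\partial_t\varrho=[h,\varrho]$, or

$$
(\partial_t+\partial_\phi+\partial_{\phi'})\varrho=-\tfrac i2\,\mathbf b(\phi)\cdot\boldsymbol\sigma\,\varrho+\tfrac i2\,\varrho\;\mathbf b(\phi')\cdot\boldsymbol\sigma .
$$

The filled sea makes it singular as $\phi'\to\phi$. We split off the singularity and define a vector $\mathbf K(\phi,t)$ by

$$
\varrho(\phi,\phi')=\frac{U(\phi,\phi')}{2\pi i(\phi-\phi')}+\frac1{4\pi}(K_0+\mathbf K\cdot\boldsymbol\sigma)+o(1). \tag{2.5}
$$

The first term would solve the equation by itself but for $\partial_tU\simeq-\frac i2(\phi-\phi')\,\partial_t\mathbf b\cdot\boldsymbol\sigma$. This mismatch acts as a source for the second term. Writing $\partial_+=\partial_t+\partial_\phi$, we get

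$$
\partial_+\mathbf K=\mathbf b\times\mathbf K+s\,\mathbf e_3 . \tag{2.6}
$$

This is the familiar anomaly equation for a chiral $SU(2)$ current [14], and the source is the spectral flow. It is exact for each configuration of impurities. It describes a classical spin which is carried round the ring at unit speed.

The equilibrium value of $\mathbf K$ follows by summing over (2.4) with Fermi weights $f$:

$$
\mathbf K=-2\mu\,\mathbf m,\qquad \mu=\sum_n\left[f(E_{-,n})-f(E_{+,n})\right]-\frac\alpha\pi . \tag{2.7}
$$

Here $\mathbf m$ is the axis of the holonomy based at the point in question. We always have $|\mu|\le1$. In the ground state $\mu=1-\alpha/\pi$, while at temperatures well above $\omega_0$ it is exponentially small.

Expanding $U$ in (2.5) gives $\langle\Psi^\dagger\boldsymbol\sigma\Psi\rangle=(\mathbf K-\mathbf b)/2\pi$. The momentum density is $\mathbf k\,\Psi^\dagger\sigma_3\Psi$, so the impurities receive the force

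$$
\mathbf F=-\frac{\omega_0}{2\pi}\int_0^\pi\mathbf k\,(\mathbf b\times\mathbf K)_3\,d\phi . \tag{2.8}
$$

Substituting (2.6) and integrating by parts, with $s_\phi=\partial_\phi s$, we have

$$
\begin{aligned}
\frac{F_x}{\kappa\rho v}&=\frac2{\pi\nu^2}\left[\int sK_3\,d\phi+\frac d{dt}\int s_\phi K_3\,d\phi\right],\\
\frac{F_y}{\kappa\rho v}&=1+\frac2{\pi\nu^2}\left[\int s_\phi K_3\,d\phi-\frac d{dt}\int sK_3\,d\phi\right].
\end{aligned}\tag{2.9}
$$

For a run of duration $T$ we accordingly define

$$
d_T=\frac2{\pi\nu^2T}\int_0^T\!dt\int_0^\pi\! d\phi\;s\,\overline{K_3},\qquad
d'_T=-\frac2{\pi\nu^2T}\int_0^T\!dt\int_0^\pi\! d\phi\;s\,\overline{(\mathbf b\times\mathbf K)_3}. \tag{2.10}
$$

The second is the mean of $F_y/\kappa\rho v$. The first is the mean of $F_x/\kappa\rho v$ without its total derivative, and it measures the absorbed power, $\overline{\langle\partial_th\rangle}=\nu^2d_T/8$. Their steady values are $d=D/\kappa\rho$ and $d'=D'/\kappa\rho$.

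Finally, with $\|\mathbf K\|^2=\int_0^\pi|\mathbf K|^2d\phi$, equation (2.6) gives

$$
\overline{\|\mathbf K(t)\|^2}=\overline{\|\mathbf K(0)\|^2}+\pi\nu^2\,t\,d_t . \tag{2.11}
$$

## 3) Echoes and the Direction of the Force

Suppose first that the temperature is well above $\omega_0$, so that we may take $\mathbf K(\phi,0)=0$. We remove this restriction at the end of the section.

Introduce matrices $L_c$ by $L_c\mathbf y=\mathbf e_c\times\mathbf y$, and put $\hat b=b_cL_c$ and $\hat K=K_cL_c$. The spin now at $\phi$ was also there at the times $t-n\pi$. A subscript $n$ on $\mathbf K$, $\hat K$ or $\hat b$ will mean evaluation at $(\phi,t-n\pi)$. Let $R_n(\phi,t)$ be the rotation, twists included, by which (2.6) without its source carries a vector from $(\phi,t-n\pi)$ to $(\phi,t)$.

A change in $b_c(\phi)$ kicks the spin on every visit, so

$$
\frac{\delta\mathbf K(\phi,t)}{\delta b_c(\phi)}=\tfrac12L_c\mathbf K+\sum_{1\le n<t/\pi}R_nL_c\mathbf K_n . \tag{3.1}
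$$

The factor $\frac12$ appears because the present kick is only half completed.

We now apply Gaussian integration by parts [15], $\overline{b_c\,O}=g\,\overline{\delta O/\delta b_c}$. Using $\mathbf e_3\cdot L_c\mathbf y=-\mathbf e_c\cdot L_3\mathbf y$ and $L_c\mathbf K=-\hat K\mathbf e_c$, we find

$$
\overline{(\mathbf b\times\mathbf K)_3}=-g\,\overline{K_3}+g\sum_{1\le n<t/\pi}\overline{\mathcal E_n},\qquad \mathcal E_n={\rm tr}\,(L_3R_n\hat K_n). \tag{3.2}
$$

The first term is the collision integral assumed in [2]. The $\mathcal E_n$ are the echoes of earlier encounters with the same impurities, and they are not small in general.

The field seen on the present visit differs from that seen $n$ visits ago only by $\hat b-\hat b_n=n\pi sL_3$. Hence

$$
\begin{aligned}
\partial_+R_n&=\hat bR_n-R_n\hat b_n=[\hat b_n,R_n]+n\pi s\,L_3R_n,\\
\partial_+\hat K_n&=[\hat b_n,\hat K_n]+sL_3 .
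\end{aligned}\tag{3.3}
$$

The commutators, which contain all the noise, disappear from traces:

$$
\begin{aligned}
\partial_+{\rm tr}\,R_n&=n\pi s\;{\rm tr}\,(L_3R_n),\\
\partial_+{\rm tr}\,(R_n\hat K_n)&=n\pi s\,\mathcal E_n+s\;{\rm tr}\,(L_3R_n).
\end{aligned}
$$

Eliminating ${\rm tr}\,(L_3R_n)$ gives the identity on which this paper turns,

$$
s\,\mathcal E_n=\partial_+\Lambda_n,\qquad \Lambda_n=\frac{{\rm tr}\,(R_n\hat K_n)}{n\pi}-\frac{{\rm tr}\,R_n}{n^2\pi^2}. \tag{3.4}
$$

The transverse force weights the echoes with precisely this factor $s$. Since $\Lambda_n$ is a trace, it is periodic on the ring. Inserting (3.2) and (3.4) into (2.10) therefore leaves only end terms:

$$
d'_T=g\,d_T-\frac{2g}{\pi\nu^2T}\sum_{1\le n<T/\pi}\int_0^\pi\left[\overline{\Lambda_n(\phi,T)}-\overline{\Lambda_n(\phi,n\pi)}\right]d\phi . \tag{3.5}
$$

These are easily bounded. Any rotation satisfies $-1\le{\rm tr}\,R\le3$ and $|{\rm tr}\,(R\hat K)|\le2|\mathbf K|$. At the lower limit $\mathbf K_n=0$. Put

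$$
W=\max_{t\le T}\,t\,d_t .
$$

By (2.11) and the Schwarz inequality, $\int\overline{|\mathbf K|}\,d\phi\le\pi\nu\sqrt W$. For $T\ge\pi$ the harmonic sum in (3.5) is less than $\ln T$, so

$$
\left|d'_T-g\,d_T\right|\le\frac{4g\sqrt W\,\ln T}{\pi\nu T}+\frac{4g}{3\nu^2T}. \tag{3.6}
$$

This holds for all $g>0$ and $\nu>0$.

If $d_T$ has a finite limit as $T\to\infty$, then $W=O(T)$ and the right-hand side tends to zero. So $d'_T$ also has a limit, and

$$
\boxed{\;D'=\frac{D}{\omega_0\tau}\;} \tag{3.7}
$$

The mean force on the lattice thus makes the angle $\tan^{-1}(1/\omega_0\tau)$ with the velocity, whatever the speed.

Now allow any initial temperature. The vector (2.7) has length at most 2, so it adds only $O(\ln T/T)$ to the estimate of the end terms. It also depends on the noise, and this adds one more term to (3.1).

To find that term, follow the spin back to its last visit before the motion began. This visit has $n=N$, where $(N-1)\pi<t<N\pi$. Just after it, the change in the equilibrium spin is $\Gamma\mathbf e_c$. Here $\Gamma(\phi)$ is the $3\times3$ Jacobian of (2.7) with respect to left rotations of the holonomy. The new term in (3.1) is then $R_N\Gamma\mathbf e_c$, and the new echo is $\mathcal E_0=-{\rm tr}\,(L_3R_N\Gamma)$.

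Because (2.7) is covariant, $\partial_\phi\Gamma=[\hat b(\phi,0),\Gamma]$. Also $\hat b(\phi,t)-\hat b(\phi,0)=tsL_3$. The steps leading to (3.4) now give

$$
s\,\mathcal E_0=-t^{-1}\,\partial_+{\rm tr}\,(R_N\Gamma). \tag{3.8}
$$

Integrating by parts over the $N$th interval yields $O(\overline{\|\Gamma\|}/N)$, and the intervals together yield $O(\ln T)$. It remains to check that $\overline{\|\Gamma\|}$ is finite. At non-zero temperature $\Gamma$ is bounded. In the ground state it grows as $1/\alpha$, but the probability density of $\alpha$ is $O(\alpha^2)$, as we show after (5.3). Thus (3.7) holds at every temperature.

## 4) Fast Vortices and Moderately Clean Cores

In this section we again set $\mathbf K(\phi,0)=0$. Any other equilibrium state adds to $\mathbf K$ a vector of length at most 2, which is negligible in both of the regimes considered.

Averaging (2.6) with the help of (3.2) gives

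$$
(\partial_++g)\overline{K_3}=s+g\sum_n\overline{\mathcal E_n}. \tag{4.1}
$$

Take $\nu\to\infty$ at fixed $g$ and $T$, and integrate (4.1) along the path of the spin. Since $|\mathbf K|\le\nu T$, both $\mathcal E_n$ and $\Lambda_n$ are $O(\nu)$. The stretches on which $|\sin\phi|<\delta$ contribute an echo of order $\nu\delta$. On the rest we write $\mathcal E_n=s^{-1}\partial_+\Lambda_n$ and integrate by parts, obtaining $O(1/\delta)$.

With $\delta=\nu^{-1/2}$ the echoes are $O(\nu^{1/2})$, whereas the source is $O(\nu)$. We may therefore drop them. After a transient,

$$
\overline{K_3}=\nu\,\frac{\cos\phi-g\sin\phi}{1+g^2},
$$

and (2.9) returns (1.2). Stone's coefficients are thus the exact high-speed limit for every $\omega_0\tau$. No inelastic broadening is needed, because the motion itself dephases the echoes.

Next take $g\gg1$. The crossover from Landau–Zener to Kubo dissipation then occurs near the speed [7,10]

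$$
v_K=\frac{\omega_0}{2k_F\sqrt{\omega_0\tau}},\qquad\text{so that}\qquad\frac v{v_K}=\frac\nu{\sqrt g}.
$$

Here the echoes cannot be dropped, but (3.6) lets us bypass them. Apply the Schwarz inequality and (2.11) to the second line of (2.9). For all $t\le T$,

$$
t\,|d'_t-1|\le(T+1)\sqrt{2W}. \tag{4.2}
$$

Put $x=\sqrt{gW/T}$, and define

$$
\epsilon_1=\frac4\pi\,\frac{v_K}v\,\frac{\ln T}{\sqrt T}+(T+1)\sqrt{\frac2{gT}},\qquad \epsilon_2=\frac4{3T}\left(\frac{v_K}v\right)^2 .
$$

Combining (3.6) with (4.2) gives $t\,|g\,d_t-1|\le T(\epsilon_1x+\epsilon_2)$ for all $t\le T$. Maximizing over $t$ gives $x^2\le1+\epsilon_2+\epsilon_1x$, and hence $x\le\epsilon_1+\sqrt{1+\epsilon_2}$. We conclude that

$$
|g\,d_T-1|,\;\;|d'_T-1|\;\le\;\epsilon_1^2+\epsilon_1\sqrt{1+\epsilon_2}+\epsilon_2 . \tag{4.3}
$$

Nothing has been assumed here about the existence of a steady state.

The bound is small whenever $T\ge\pi$ and $(v_K/v)^2\ln^2T\ll T\ll g$. The crossover function is defined by letting $g\to\infty$ at fixed $v/v_K$, and then $T\to\infty$. In this limit

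$$
\boxed{\;D=\kappa\rho\,\omega_0\tau,\qquad D'=\kappa\rho\qquad\text{for every }v/v_K\;} \tag{4.4}
$$

The two limits found equal in [10] are therefore joined by a constant. This is the counterpart, for the vortex core, of the conjecture in [12].

## 5) Slow Vortices

We now let $g$ be arbitrary and start in the ground state. We take $\nu\to0$ on a path of fixed length, and afterwards make the path long. The run lasts a time of order $1/\nu$, so we need $\int\overline{K_3}\,dt$ to order $\nu^0$.

### Two averages

For static averages we may set $b_3=0$. Cut the ring at $\phi=0$ and $\phi=u$, so that $M=BA$ with $A=U(u,0)$ and $B=C^{-1}U(\pi,u)$. The two factors are independent. Define a unit vector $\mathbf n(u)$ by $A^\dagger\sigma_3A=\mathbf n\cdot\boldsymbol\sigma$.

Let $A_j$ and $B_j$ be the spin-$j$ representatives, and let $\chi_j=\sin(2j+1)\alpha/\sin\alpha$ be the character of $M$. From (2.2),

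$$
\overline{A_j}=e^{-\frac12gu(J_1^2+J_2^2)},\qquad\overline{B_j}=e^{-i\pi J_2}\,e^{-\frac12g(\pi-u)(J_1^2+J_2^2)} .
$$

Suppose that a matrix $O(A)$ is covariant under conjugation by rotations about $\mathbf e_3$. Its average is then diagonal in $J_3$, while $\overline{B_j}$ reverses $J_3$. Only the state with $J_3=0$ survives in the trace. The result is zero for half-odd $j$, and for integer $j$ it is

$$
\overline{{\rm tr}\,(B_jO)}=(-1)^je^{-(\pi-u)\lambda_j}\,\overline{\langle j0|O|j0\rangle},\qquad\lambda_j=\tfrac12gj(j+1). \tag{5.1}
$$

Note also that $\langle j0|A_j|j0\rangle$ is the Legendre polynomial $P_j(n_3)$, whose average is $e^{-u\lambda_j}$.

Define

$$
G_j(u)=e^{-(\pi-u)\lambda_{j-1}-u\lambda_j},\qquad \mathbf y\cdot\nabla\Phi(M)=\partial_\eta\Phi\!\left(Me^{-i\eta\,\mathbf y\cdot\boldsymbol\sigma/2}\right)\Big|_{\eta=0}.
$$

We apply (5.1) twice. The choice $O=n_3A_j$ has the matrix element $n_3P_j$. The choice $O=-iA_j(\mathbf n\times\mathbf e_3)\cdot\mathbf J$ has the matrix element $-(1-n_3^2)\,dP_j/dn_3$. The Legendre recurrences then give, for integer $j$,

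$$
\overline{n_3\,\chi_j}=\frac{(-1)^j}{2j+1}\left[(j+1)G_{j+1}(u)+j\,G_j(\pi-u)\right], \tag{5.2}
$$

$$
\overline{(\mathbf n\times\mathbf e_3)\cdot\nabla\chi_j}=(-1)^j\,\frac{j(j+1)}{2j+1}\left[G_{j+1}(u)-G_j(\pi-u)\right]. \tag{5.3}
$$

The choice $O=A_j$ gives $\overline{\chi_j}=(-1)^je^{-\pi\lambda_j}$. This rapid decay shows that the density of $\alpha$ is a smooth multiple of the Haar weight $\sin^2\alpha$, as we assumed in section 3).

### The terms that contribute

At zeroth order, (2.7) gives $K_3=(2/\pi)\,\delta(\pi-\alpha)^2/\delta b_3$. This averages to zero, because the distribution of $\alpha$ does not depend on $b_3$.

The gap at the Fermi level closes only at $M=1$, and a transition requires $\alpha\lesssim\nu^{1/2}$. Such an approach occurs on the path with probability $O(\nu)$, and lasts a time $O(\nu^{-1/2})$. The force during a transition, and the oscillation it leaves behind, thus contribute only $O(\nu^{1/2})$. The same is true of the second adiabatic correction, which is of size $\nu^2/\alpha^4$ and is averaged over $\alpha\gtrsim\nu^{1/2}$.

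Two terms of order $\nu^0$ remain: the lasting excitations made by transitions, and the first adiabatic correction.

### Landau–Zener transitions

We count transitions by the method of [9,10,11], but keep the correlation between the gap and the matrix elements. Near a crossing write $M\simeq1-\frac i2\mathbf y\cdot\boldsymbol\sigma$. The two levels at the Fermi energy have the hamiltonian $\mathbf y\cdot\boldsymbol\sigma/2\pi$, and

$$
\dot{\mathbf y}=\int_0^\pi s(\phi)\,\mathbf n(\phi)\,d\phi .
$$

A passage at distance $y_\perp$ from the origin causes a transition with probability $\exp(-y_\perp^2/2|\dot{\mathbf y}|)$. The cross-section is therefore $2\pi|\dot{\mathbf y}|$. Near the identity the normalized Haar measure is $d^3y/16\pi^2$. Hence the transition rate is

$$
r=\frac1{8\pi}\,\overline{\delta(M)\,|\dot{\mathbf y}|^2},\qquad\delta(M)=\sum_j(2j+1)\chi_j . \tag{5.4}
$$

Each transition leaves an excitation of energy $2\alpha/\pi$. As the vortex moves on, the oscillating phase $e^{2i\mathbf k\cdot\mathbf X}$ makes $\alpha$ independent of the crossing. Reversing the sign of $(b_1,b_2)$ sends $\alpha\to\pi-\alpha$, so the mean energy deposited is 1. Therefore $r=\nu^2d/8$.

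From (5.2),

$$
S(u)\equiv\overline{n_3\,\delta(M)}=\sum_{j\ge1}(-1)^{j-1}j\left[G_j(u)-G_j(\pi-u)\right].
$$

We have $\overline{\delta(M)\,\mathbf n(\phi)\cdot\mathbf n(\phi')}=S(|\phi-\phi'|)$ and $S(\pi-u)=-S(u)$. The double integral in (5.4) therefore reduces to

$$
d=\frac12\int_0^\pi S(u)\cos u\,du=\sum_{j\ge1}(-1)^{j-1}j\int_0^\pi G_j(u)\cos u\,du . \tag{5.5}
$$

The excitation also exerts a transverse force, proportional to $\partial\alpha/\partial Y$, but this averages to zero. To see why, absorb $\mathbf v_s$ into the origin of $\mathbf X$ and consider the map

$$
(b_1,b_2)(\phi)\to(-b_1,b_2)(\pi-\phi),\qquad Y\to-Y .
$$

It preserves (2.2) and replaces $U(\pi,0)$ by $\sigma_3U^T\sigma_3$, which leaves ${\rm tr}\,M$ unchanged. It thus preserves the spectrum along the path, and with it the transition probability, while reversing $\partial\alpha/\partial Y$.

### The adiabatic correction

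The first adiabatic correction to a one-body observable $O$ is the Berry curvature term

$$
\sum_{\beta,\gamma}(f_\beta-f_\gamma)\,\frac{{\rm Im}\,(O_{\beta\gamma}\dot h_{\gamma\beta})}{\Omega^2},\qquad\Omega=E_\gamma-E_\beta .
$$

With the states (2.4) it gives

$$
\delta K_3(\phi)=\frac1\pi\int_0^\pi s(\phi-u)\,Q\,du,\qquad
Q=\sum_{\beta,\gamma}\frac{f_\beta-f_\gamma}{\Omega^2}\,{\rm Im}\left[e^{i\Omega u}(\mathbf n\cdot\boldsymbol\sigma)_{\beta\gamma}(\sigma_3)_{\gamma\beta}\right]. \tag{5.6}
$$

In $Q$ we have moved the origin to $\phi-u$, and the matrix elements are taken between the spinors $\zeta_\pm$.

Within one comb, $\Omega=2p$ with $p$ a non-zero integer, and the occupation differences sum to $p$. The spin factor is $\ell=(\mathbf m\cdot\mathbf n)\,m_3$.

From the $-$ comb to the $+$ comb, $\Omega=2(p+a)$ with $a=\alpha/\pi$, and the occupation differences sum to $p+1$. The spin factor is

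$$
z=n_3-\ell-i\,\mathbf m\cdot(\mathbf n\times\mathbf e_3).
$$

The reverse terms contribute equally.

For $0<u<\pi$ the sums we need are

$$
\sum_{p\ge1}\frac{\sin2pu}p=\frac\pi2-u,\qquad\sum_p\frac{e^{2i(p+a)u}}{p+a}=\pi(\cot\alpha+i),
$$

$$
\sum_p\frac{e^{2i(p+a)u}}{(p+a)^2}=\frac{\pi^2}{\sin^2\alpha}+2\pi iu(\cot\alpha+i).
$$

Collecting terms, and using $\nabla\alpha=\mathbf m/2$, we obtain

$$
Q=\frac\pi2n_3+\pi(\mathbf n\times\mathbf e_3)\cdot\nabla\left[(\pi-\alpha)\cot\alpha\right]+u\left\{(\pi-\alpha)\,{\rm Re}\,[z(\cot\alpha+i)]-\ell\right\}. \tag{5.7}
$$

The last term averages to zero. Indeed, insert rotations about $\mathbf e_3$ through angles $\eta$ and $\eta'$ at the points $u$ and $0$. This replaces $M$ by $Me^{-i\eta\,\mathbf n\cdot\boldsymbol\sigma/2}e^{-i\eta'\sigma_3/2}$. Differentiating $\cos\alpha=\frac12{\rm tr}\,M$ gives

$$
\partial_\eta\alpha\;\partial_{\eta'}\alpha=\tfrac14\ell,\qquad\partial_\eta\partial_{\eta'}\alpha=\tfrac14{\rm Re}\,[z(\cot\alpha+i)].
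$$

The braces in (5.7) therefore equal $-2\,\partial_\eta\partial_{\eta'}(\pi-\alpha)^2$. The insertions are changes of $b_3$, so they cannot affect the distribution of $\alpha$.

For the middle term we use the Fourier series

$$
(\pi-\alpha)\cot\alpha=\frac12+\sum_{j\ge1/2}\frac{2j+1}{2j(j+1)}\,\chi_j .
$$

Its coefficients cancel those of (5.3). Since $\overline{n_3}=G_1(u)$, we are left with

$$
\overline Q=\frac\pi2\sum_{j\ge1}(-1)^{j-1}\left[G_j(u)+G_j(\pi-u)\right].
$$

This is symmetric under $u\to\pi-u$, so it adds nothing to $d$. Inserted in (5.6) and (2.9), it gives

$$
d'=1-\frac1\pi\int_0^\pi\overline Q\sin u\,du=1-\sum_{j\ge1}(-1)^{j-1}\int_0^\pi G_j(u)\sin u\,du . \tag{5.8}
$$

### The coefficients

The integrals in (5.5) and (5.8) are elementary. Define the weights

$$
w_j=(-1)^{j-1}\left[e^{-\pi j(j-1)/2\omega_0\tau}+e^{-\pi j(j+1)/2\omega_0\tau}\right],
$$

whose sum telescopes to 1. The friction coefficients of a slow vortex are then

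$$
\boxed{\;D=\kappa\rho\sum_{j\ge1}w_j\,\frac{j^2\,\omega_0\tau}{j^2+\omega_0^2\tau^2},\qquad D'=\kappa\rho\sum_{j\ge1}w_j\,\frac{j^2}{j^2+\omega_0^2\tau^2}\;} \tag{5.9}
$$

We obtained $D$ from transitions and $D'$ from the Berry curvature, and we used section 3) for neither. They nevertheless satisfy (3.7) term by term. This is a stringent check on both calculations.

Putting $u=y+\pi/2$ in (5.8) and using Jacobi's triple product, we can also write

$$
d'=\frac12\int_{-\pi/2}^{\pi/2}dy\,\cos y\,\prod_{k\ge1}\left(1-e^{-\pi gk}\right)\left(1-e^{-g[\pi(k-\frac12)+y]}\right)\left(1-e^{-g[\pi(k-\frac12)-y]}\right). \tag{5.10}
$$

Every factor in the product lies between 0 and 1 and increases with $g$. So $D'$ rises monotonically from $0$ to $\kappa\rho$ as the disorder grows.

For $\omega_0\tau\lesssim1$, both coefficients equal those of (1.2) multiplied by

$$
1-\frac{3\,e^{-\pi g}}{1+4g^2}+O(e^{-3\pi g}).
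$$

The old formulae are thus correct to all orders in $\omega_0\tau$.

In the opposite limit, Poisson summation of the theta series in (5.10) gives

$$
d'=\sqrt{\frac2g}\sum_{k=1,3,\dots}e^{-\pi k^2/2g}\int_{-\pi/2}^{\pi/2}e^{gy^2/2\pi}\cos y\,\cos ky\;dy ,
$$

and therefore

$$
D=\omega_0\tau\,D'\simeq\kappa\rho\,\frac\pi{\sqrt2}\,(\omega_0\tau)^{3/2}\,e^{-\pi\omega_0\tau/2},\qquad\omega_0\tau\gg1 . \tag{5.11}
$$

This replaces the power law $\kappa\rho/\omega_0\tau$ of (1.2). The ratio of (5.9) to (1.2) is about $0.97$, $0.70$ and $0.05$ at $\omega_0\tau=1$, $2$ and $5$.

## 6) Conclusion and Discussion

The relaxation-time theory gets the direction of the mean force on the lattice exactly right. It gets the magnitude right for fast vortices, and throughout the moderately clean crossover. For a slow vortex in a clean core, the magnitude must be replaced by (5.9). Combining (3.7) with the momentum balance $\kappa\rho\,\hat{\mathbf z}\times(\mathbf v_L-\mathbf v_s)=\mathbf F$ of [2], we find that the Hall angle at any speed is fixed by the friction at that speed:

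$$
\tan\Theta_H=\frac{\kappa\rho-D'}D=\frac{\kappa\rho}D-\frac1{\omega_0\tau}. \tag{6.1}
$$

Equation (5.10) also bears on the dispute between the Berry phase [5,16] and kinetic [4] approaches. The Magnus inflow of momentum, which is the 1 in (2.9), is unaffected by impurities. The averaged Berry curvature is not. We computed it with discrete levels and no relaxation, and it equals $\kappa\rho-D'$, which falls to zero in a dirty core. In this model, then, $D'$ is not an artifact, contrary to [5]. Nor does it require the incoherent processes invoked in [2], although (3.7) ties it to the dissipation.

The model has limits. It keeps only the chiral branch, and omits inelastic collisions and any change of the impurity configuration other than its phases. It requires fewer than about $(k_F\xi)^{1/2}$ impurities in a core of radius $\xi$ [9,10]. The Gaussian limit also omits the rare impurities which lie near the axis and scatter strongly. For weak impurities these supply a logarithmically small fraction of $1/\tau$, but when $\omega_0\tau$ is large their effect [8] can exceed (5.11).

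Within the model, we have not proved that $d_T$ converges as $T\to\infty$, although the bounds (3.6) and (4.3) hold without this. Nor have we proved that the long-time limit commutes with the limits taken in sections 4) and 5). The function $D(v)$ at intermediate speeds remains unknown when $\omega_0\tau\gtrsim1$, and we have not addressed the conjecture of [12] for the Gaussian unitary ensemble itself.
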